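# The mass defect of a stochastic exponential of a Markov process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijatović and Urusov gave integral tests that decide when a stochastic exponential $Z$ of a one-dimensional diffusion is a martingale, and when it is uniformly integrable. We prove an exact deterministic formula for the defect $1-\mathsf EZ_T$ when the underlying process is a general Markov process. Any dimension, jumps, degeneracy, time dependence and exit from the state space are allowed. We then derive two necessary and sufficient tests in terms of the coefficients. One extends the Mijatović–Urusov theorems to a class of jump diffusions. The other treats multidimensional diffusions whose boundary mixes good and bad points.

## 1. Introduction

### Known results

Let $dY=\mu(Y)dt+\sigma(Y)dW$ on an interval, and let $Z=\mathcal E(\int b(Y)dW)$, stopped when $Y$ exits. Let $s$ and $m$ be the scale function and speed measure of the auxiliary diffusion with drift $\mu+b\sigma$. Mijatović and Urusov [MU, Theorem 2.1] proved that $Z$ is a martingale if and only if, at each endpoint $e$ with $|s(e)|<\infty$,
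$$\int^e|s(e)-s|\,dm<\infty\quad\Longrightarrow\quad\int^e|s(e)-s|\,b^2\,dm<\infty .$$
Their Theorem 2.3 is a similar test for uniform integrability.

Exact tests are now known in the following further settings.

- **Continuous one-dimensional processes:** singular $b$ [MNU], correlated noise [BCM], and general scale and speed [DLR, CU].
- **Special structure:** exponentially affine models [MMS] and radial diffusions [CG].
- **Multidimensional diffusions:** Bayraktar and Xing [BX] give criteria in terms of the Fichera drift and of reductions to a scalar diffusion. Their standing assumption is that $Y$ never leaves its domain. They also treat a model in which $Z$ vanishes at absorption. They note in §2.4 that a general classification with both mass-retaining and mass-losing absorption is beyond that result.

In general, the problem is known to reduce to the divergence of an additive functional of the auxiliary process [JS, CG, R]; see Lemma 4. For elliptic diffusions that do not exit, it is also equivalent to a Liouville property [BX, §2.3]. Divergence of additive functionals is characterized in [KS, BDK] by integrals over families of sets that are defined through path properties of the process.

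### What is new

1. **Theorem 1** computes $1-\mathsf EZ_T$ exactly, as a capacity of the auxiliary Green kernel. It decides both questions of [MU] for general Markov processes, whatever happens at absorption. Two-sided estimates of the Green kernel suffice to decide them.
2. **Theorem 2** is an explicit integral test for jump diffusions with inward jumps, whose rate may blow up arbitrarily fast at the endpoints. Without jumps it is Theorems 2.1 and 2.3 of [MU].
3. **Theorem 3** classifies the boundary points of a class of non-radial multidimensional models and computes the total mass lost. It assumes nothing about the boundary behaviour of $b$ or of the overall size of the volatility.

Theorem 1 takes the Green kernel as input, so it is not a closed-form test for every model. It covers the standing setting of [BX], but the explicit classes in Theorems 2 and 3 differ from the explicit classes treated there.

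### Sources of the methods

The second moment method with the Martin kernel is due to Benjamini, Pemantle and Peres [BPP]. They estimate hitting probabilities within a factor of 2, whereas Proposition 5 below is an equality. The series in Theorem 2 is analogous to the recursion for single-birth chains [C] and to generalized scale functions [NY]. For potentials bounded by the inverse square of the distance to the boundary, Lemma 6 is a probabilistic form of a theorem of Ancona [A2]. We remove that bound using Whitney cubes, in the spirit of Aikawa's quasi-additivity of capacity [AE].

## 2. Results

### 2.1 The exact formula

Let $E$ be a Polish space. Let $Y$ be an adapted process started at $x_0$, càdlàg in $E$ on $[0,\zeta)$, where $\zeta>0$ is a stopping time. Let $W$ be a finite-dimensional Brownian motion. Let $\mathfrak p$ be an integer-valued random measure with compensator $\mathfrak q=1_{\{t<\zeta\}}N(Y_{t-},du)\,dt$.

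For measurable $b$ and $\varphi\ge0$, put
$$V(x)=|b(x)|^2+4\int\bigl(1-\sqrt{\varphi(x,u)}\bigr)^2N(x,du),\qquad A_t=\int_0^{t\wedge\zeta}V(Y_s)\,ds .$$
Assume that $V$ is finite and that $A_t<\infty$ for $t<\zeta$. As long as $A_t<\infty$, define
$$M_t=\int_0^{t\wedge\zeta}b(Y_s)\cdot dW_s+\int_0^{t\wedge\zeta}\!\!\int(\varphi(Y_{s-},u)-1)\,(\mathfrak p-\mathfrak q)(ds,du),\qquad Z_t=\mathcal E(M)_t .$$
As in [MU], set $Z_t=0$ once $A_t=\infty$. Then $Z$ is a nonnegative supermartingale (Lemma 4). So it is a martingale if and only if $\mathsf EZ_T=1$ for all $T<\infty$. It is a uniformly integrable martingale if and only if $\mathsf EZ_\infty=1$.

Our only structural assumption is that the auxiliary process is Markov.

**(M)** There is a time-homogeneous Markov process $(X,\widetilde{\mathsf P}_x)$ on $E$, càdlàg before its lifetime, such that for every $t$ and every measurable $F\ge0$,
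$$\mathsf E\bigl[Z_tF(Y_s,s\le t);\,t<\zeta\bigr]=\widetilde{\mathsf E}_{x_0}\bigl[F(X_s,s\le t);\,t<\zeta\bigr].$$

We use $\zeta$ and $A$ for both processes, and write $\widetilde{\mathsf P}=\widetilde{\mathsf P}_{x_0}$. For an SDE, (M) follows from Girsanov's theorem when the transformed equation is well posed up to exit times. In particular it holds in the setting of [MU] and under the standing assumption of [BX]. Time-dependent coefficients are covered by making time a coordinate.

Let $K$ be a kernel on a measurable space with a base point $o$, and put $g=K(o,\cdot)$. For $f\ge0$ define
$$I(f)=2\iint f(x)f(y)\,K(x,dy)\,g(dx),$$
$$\mathcal C(K)=\lim_{\varepsilon\downarrow0}\Bigl[\inf\bigl\{I(f):\ 0\le f\le\varepsilon,\ g(f)=1\bigr\}\Bigr]^{-1},\qquad\inf\emptyset=\infty .$$
The limit is monotone. If $K$ has a positive density $K(x,y)$, then $I(f)$ is twice the energy of the probability measure $fg$ in the Martin kernel $K(x,y)/K(o,y)$.

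We use the kernels
$$K_\lambda(x,dy)=V(y)\int_0^\infty e^{-\lambda t}\,\widetilde{\mathsf P}_x(X_t\in dy)\,dt\qquad\text{on }E,\quad o=x_0,$$
$$K^T\bigl((s,x),dt\,dy\bigr)=1_{\{s<t<T\}}V(y)\,\widetilde{\mathsf P}_x(X_{t-s}\in dy)\,dt\qquad\text{on }[0,T)\times E,\quad o=(0,x_0).$$

**Theorem 1.** *Assume (M).*

*(a) For every $T\in(0,\infty]$,*
$$1-\mathsf EZ_T=\mathcal C(K^T).$$

*(b) For every $\lambda>0$,*
$$\int_0^\infty\lambda e^{-\lambda t}(1-\mathsf EZ_t)\,dt=\mathcal C(K_\lambda).$$
*Hence $Z$ is a martingale if and only if $\mathcal C(K_\lambda)=0$ for one, equivalently all, $\lambda>0$.*

*(c) If $K_0(x_0,\cdot)$ is $\sigma$-finite, then $1-\mathsf EZ_\infty=\mathcal C(K_0)$. The process $Z$ is a uniformly integrable martingale if and only if $K_0(x_0,\cdot)$ is $\sigma$-finite and $\mathcal C(K_0)=0$.*

*(d) If $c^{-1}K\le K'\le cK$, then $c^{-4}\mathcal C(K)\le\mathcal C(K')\le c^4\mathcal C(K)$. Thus models with comparable kernels have comparable defects.*

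### 2.2 Jump diffusions on an interval

Let $J=(l,r)$. As in [MU], assume that $\sigma\neq0$ and that $(1+|\mu|+b^2)/\sigma^2$ is locally integrable on $J$. Let $Y$ follow $dY=\mu(Y)dt+\sigma(Y)dW$ between jumps, and jump from $x$ into $dz$ at rate $N(x,dz)$, where $N(x,\{x\})=0$. Let $\mathfrak p$ record the jump times and destinations. Let $\zeta$ be the limit of the exit times from compact subintervals.

Put $\widetilde N(x,dz)=\varphi(x,z)N(x,dz)$. Assume that $N(\cdot,J)$ and $\widetilde N(\cdot,J)$ are locally bounded. Call $\widetilde N$ *inward* if there are $c_l<c_r$ in $J$ such that $\widetilde N(x,\cdot)$ is carried by $[x\wedge c_l,\,x\vee c_r]$ for every $x$.

Let $s$ be a scale function for the drift $\mu+b\sigma$ and volatility $\sigma$, and let $m(dy)=2\,dy/(s'\sigma^2)(y)$. For $c_r\le y<x<r$ define
$$k(y,x)=\int\bigl(s(x)-s(z\vee y)\bigr)\widetilde N(x,dz)\ \ge 0,$$
$$w_x(y)=\sum_{n\ge0}\ \int_{y=y_0<y_1<\dots<y_n<x}\bigl(s(x)-s(y_n)\bigr)\prod_{i=1}^nk(y_{i-1},y_i)\,m(dy_i).\tag{1}$$
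The term $n=0$ is $s(x)-s(y)$. Put $w(y)=\lim_{x\uparrow r}w_x(y)\in(0,\infty]$. Call the endpoint $r$

- *attracting* if $w(c_r)<\infty$;
- *accessible* if it is attracting and $\int_{c_r}^rw\,dm<\infty$;
- *good* if it is attracting and $\int_{c_r}^rwV\,dm<\infty$.

Define these notions at $l$ by reflection.

**Theorem 2.** *Suppose that $\widetilde N$ is inward.*

*(a) $Z$ is a martingale if and only if every accessible endpoint is good.*

*(b) $Z$ is a uniformly integrable martingale if and only if either $V=0$ Lebesgue-a.e., or there is an attracting endpoint and every attracting endpoint is good.*

*Part (a) also holds if $\widetilde N$ is an inward kernel plus any kernel of bounded total mass, with $k$ computed from the inward part.*

If $N=0$, then $w=s(r)-s$ and $V=b^2$, and we recover the two theorems of [MU].

**Example.** Let $Y$ be Brownian motion on $(-\infty,0)$ that jumps from $x\in(-1,0)$ to $2x$ at rate $\theta_0/x^2$, with $\theta_0>0$. Take $b=0$ and $\varphi=\theta/\theta_0\ne1$. Then $k(y,x)=\theta x^{-2}\min(|x|,|y|-|x|)$, and
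$$\int_y^0k(y,x)\,|x|\,m(dx)=(\theta\log4)\,|y|.$$
Hence $w(y)=|y|\sum_n(\theta\log4)^n$. Near $0$ the function $V$ is a positive multiple of $x^{-2}$, so $0$ is never good. The endpoint $-\infty$ is not attracting. Therefore $Z$ is a martingale if and only if $\theta\ge1/\log4$.

### 2.3 Higher dimensions

Let $d\ge2$. Let the domain $D$ and the operator $L=\frac12\operatorname{tr}(a\nabla^2)+\beta\cdot\nabla$ be of one of two types:

- $D$ is bounded and smooth, and $L$ is uniformly elliptic with coefficients smooth on $\overline D$;
- $D=\{y_d>0\}$ and $L=\frac12\Delta$. In this case $\infty$ counts as a boundary point.

Write $\delta(y)$ for the Euclidean distance to the boundary. Let $h>0$ solve $Lh=0$, with $h(x_0)=1$. Then $h=\int P_\xi\,\omega(d\xi)$, where $P_\xi$ is the Martin kernel normalized at $x_0$ and $\omega$ is a probability measure on the boundary.

Let $dY=\mu(Y)dt+\sigma(Y)dW$ in $D$ up to its exit time, with $\mu,\sigma,b$ locally bounded and no jumps. Assume that, for some continuous $\alpha:D\to(0,\infty)$,
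$$\sigma\sigma^\top=\alpha a,\qquad\mu+\sigma b=\alpha\,(\beta+a\nabla\log h).\tag{2}$$
Thus $\alpha$, $h$ and the vector field $b$ may be chosen freely. The case $h=1$, $\beta=0$ is the removal of an arbitrary drift $\mu$.

Fix a Whitney decomposition of $D$ into closed cubes $Q$ of diameter $\ell_Q$, with $\ell_Q\le\operatorname{dist}(Q,\partial D)\le4\ell_Q$. Let $\Gamma_Q(x,y)=|x-y|^{2-d}$ if $d\ge3$, and $\Gamma_Q(x,y)=\log(2\ell_Q/|x-y|)$ if $d=2$. For locally bounded Borel $v\ge0$, put
$$\operatorname{cap}_v(Q)=\sup\Bigl\{\int_Q\psi\,dy:\ 0\le\psi\le v,\ \ \sup_{x\in Q}\int_Q\Gamma_Q(x,y)\psi(y)\,dy\le1\Bigr\}.$$

For a finite boundary point $\xi$, let $\varrho(y)=|y-\xi|$ and $U=\{y\in D:\varrho<\eta\}$. For $\xi=\infty$, let $\varrho(y)=|y|$ and $U=\{y\in D:\varrho>1/\eta\}$. With $\varrho_Q=\min_Q\varrho$, define
$$\mathcal S_\xi(v)=\sum_{Q\subset U}\ell_Q^2\,\varrho_Q^{-d}\operatorname{cap}_v(Q).$$
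Since $\operatorname{cap}_v(Q)\le C\ell_Q^{d-2}$, convergence does not depend on $\eta>0$. Call $\xi$ *accessible* if $\mathcal S_\xi(1/\alpha)<\infty$, and *bad* if $\mathcal S_\xi(|b|^2/\alpha)=\infty$.

**Theorem 3.** *Under (2),*
$$\lim_{T\to\infty}(1-\mathsf EZ_T)=\omega\{\xi:\xi\text{ is accessible and bad}\},\qquad1-\mathsf EZ_\infty=\omega\{\xi:\xi\text{ is bad}\}.$$
*So $Z$ is a martingale if and only if the first set is $\omega$-null, and a uniformly integrable martingale if and only if the second is.*

*If $\sup_Qv\le C(\ell_Q^{-2}+\inf_Qv)$ for all $Q$, then $\mathcal S_\xi(v)<\infty$ is equivalent to*
$$\int_U\min\{1,\delta^2v\}\,\varrho^{-d}\,dy<\infty.\tag{3}$$

**Example (a mixed boundary).** Let $D$ be bounded and let $F\subset\partial D$ be closed and nonempty. Let $dY=-b(Y)dt+dW$, where $|b|=1/\operatorname{dist}(\cdot,F)$ and the direction of $b$ is arbitrary. By (3), every boundary point is accessible and the bad set is $F$. The mass lost is the harmonic measure of $F$. So $Z$ is a martingale if and only if $F$ has surface measure zero.

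**Example (bubbles).** Let $dY=\sigma(Y)dW$ in the half-space, with $\sigma$ a positive continuous scalar. Take $h$ proportional to $y_d$ and $b=\sigma e_d/y_d$. Then $Z$ is proportional to the coordinate $Y^d$, and $\omega$ is concentrated at the bad point $\infty$. If $\sigma$ varies by a bounded factor on Whitney cubes, then
$$Y^d\text{ is a martingale}\iff\int_{D\cap\{|y|>1\}}\min\Bigl\{1,\frac{y_d^2}{\sigma(y)^2}\Bigr\}\frac{dy}{|y|^d}=\infty .$$
This extends the one-dimensional test $\int^\infty y\,\sigma^{-2}dy=\infty$ of [DS] and [MU, Corollary 4.3].

For instance, take $\sigma(y)=y_d\bigl(1+\frac{y_d}{|y|}\log^p(e+|y|)\bigr)$ with $p>0$. In polar coordinates the integral is comparable to $\int_1^\infty dR/(R\log^p(e+R))$. So $Y^d$ is a martingale exactly when $p\le1$. The one-dimensional test along any ray would give $p\le1/2$.

## 3. Proof of Theorem 1

The first lemma is the classical reduction. We prove it under (M).

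**Lemma 4.** *$Z$ is a supermartingale, and $1-\mathsf EZ_T=\widetilde{\mathsf P}(A_T=\infty)$ for all $T\in(0,\infty]$.*

*Proof.* Let $S_j=\inf\{t:A_t>j\}$. Then $\{S_j<T\}=\{A_T>j\}$. On this event $S_j<\zeta$ and $A_{S_j}=j$.

Define $M'$ like $M$, with $b/2$ and $\sqrt\varphi$ in place of $b$ and $\varphi$. Up to time $S_j$ we have $\langle M'\rangle=A/4$ and $M=2M'+[M']-\langle M'\rangle$. By Yor's product formula, $R=\mathcal E(M')\ge0$ satisfies $R^2=Ze^{A/4}$.

Since $Z^{S_j}$ is a nonnegative local martingale, $\mathsf ER_\tau^2\le e^{j/4}$ for all bounded stopping times $\tau\le S_j$. So $R^{S_j}$ is an $L^2$-bounded martingale. By Doob's inequality and $Z\le R^2$, the process $Z^{S_j}$ is a uniformly integrable martingale.

Moreover $\mathsf E[\sqrt{Z_{S_j}};S_j<\infty]\le e^{-j/8}$, so $Z_{S_j}\to0$ a.s. on $\{A_\infty=\infty\}$. Hence $Z_{t\wedge S_j}\to Z_t$, and $Z$ is a supermartingale by Fatou's lemma. Also $Z_T=0$ on $\{A_T=\infty\}$, including when $T=\infty$.

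Let $S_j^n$ be the least multiple of $2^{-n}$ that exceeds $S_j$. Summing (M) over its values gives
$$\mathsf E[Z_{S_j^n};\,S_j<T,\ S^n_j<\zeta]=\widetilde{\mathsf P}(S_j<T,\ S^n_j<\zeta).$$
The sequence $(Z_{S_j^n})_n$ is a reversed supermartingale with bounded means, so it is uniformly integrable. Letting $n\to\infty$ gives $\mathsf E[Z_{S_j};S_j<T]=\widetilde{\mathsf P}(A_T>j)$. Therefore
$$1=\mathsf EZ_{T\wedge S_j}=\mathsf E[Z_T;A_T\le j]+\widetilde{\mathsf P}(A_T>j).$$
Now let $j\to\infty$. ∎

The next proposition is the main step.

**Proposition 5.** *Let $X$ be a right-continuous Markov process started at $o$, with lifetime $\zeta$. Let $A_t=\int_0^{t\wedge\zeta}V(X_s)ds$, where $V\ge0$ is measurable and finite, and suppose that a.s. $A_t<\infty$ for $t<\zeta$. Let $K(x,B)=\widetilde{\mathsf E}_x\int1_B(X_t)\,dA_t$. Then*
$$\mathcal C(K)\le\widetilde{\mathsf P}(A_\infty=\infty),$$
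*with equality if $g=K(o,\cdot)$ is $\sigma$-finite.*

*Proof.* Put $\Lambda=\{A_\infty=\infty\}$ and $p=\widetilde{\mathsf P}(\Lambda)$. For $f\ge0$ write $A^f_t=\int_0^tf(X_s)\,dA_s$. Tonelli's theorem and the Markov property give
$$\widetilde{\mathsf E}A^f_\infty=g(f),\qquad\widetilde{\mathsf E}(A^f_\infty)^2=2g(f\,Kf)=I(f).\tag{4}$$

*Step 1: the inequality.* Let $0\le f\le\varepsilon<1$ and $g(f)=1$. Then $A^f_\infty\le\varepsilon A_\infty$. By Cauchy–Schwarz,
$$1\le\sqrt\varepsilon+\widetilde{\mathsf E}[A^f_\infty;A_\infty>\varepsilon^{-1/2}]\le\sqrt\varepsilon+\bigl(I(f)\,\widetilde{\mathsf P}(A_\infty>\varepsilon^{-1/2})\bigr)^{1/2}.$$
Taking the infimum over $f$ and letting $\varepsilon\downarrow0$ gives $\mathcal C(K)\le p$.

From now on let $g$ be $\sigma$-finite and $p>0$. We approximate $1_\Lambda$ in $L^2$ by variables $A^f_\infty$ with $f$ uniformly small.

*Step 2: test functions.* For bounded $q\ge0$, let
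$$u_q(x)=\widetilde{\mathsf E}_xe^{-A^q_\infty},\qquad R^q=\int_0^\infty\exp\Bigl(-\int_t^\infty dA^q_s\Bigr)dA^q_t .$$
By the chain rule, $R^q\le1$, and $R^q=1-e^{-A^q_\infty}$ when $A^q_\infty<\infty$. By the Markov property, for every $x$,
$$K(qu_q)(x)=\widetilde{\mathsf E}_xR^q\le1.\tag{5}$$

By $\sigma$-finiteness and monotone convergence, there are sets $B_n$ with
$$g(B_n)<\infty,\qquad\widetilde{\mathsf P}\bigl(\Lambda\cap\{A_\infty^{1_{B_n}}<n^2\}\bigr)\le1/n .$$
Put $q_n=n^{-1}1_{B_n}$, $f_n=q_nu_{q_n}$ and $F_n=A^{f_n}_\infty$. Then $0\le f_n\le1/n$. By (4) and (5), $\widetilde{\mathsf E}F_n^2\le2$.

Since $g(B_n)<\infty$, we have $R^{q_n}=1-\exp(-A^{q_n}_\infty)$ a.s. Off $\Lambda$, we have $A^{q_n}_\infty\le A_\infty/n\to0$. On $\Lambda$, we have $A^{q_n}_\infty\ge n$ outside an event of probability at most $1/n$. Hence $R^{q_n}\to1_\Lambda$ in $L^1$.

*Step 3: weak convergence.* Let $(\mathcal F_t)$ be the natural filtration. Let $S_j=\inf\{t:A_t>j\}$ and $\mathcal G=\bigvee_j\mathcal F_{S_j+}$. Because $A$ is finite before $\zeta$, we have $\sup_jS_j\ge\zeta$. So $\Lambda=\bigcap_j\{S_j<\infty\}$ and $F_n=\lim_jA^{f_n}_{S_j}$ are $\mathcal G$-measurable, up to null sets.

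Let $H$ be bounded and $\mathcal F_{S_j+}$-measurable. Then $H1_{\{S_j<t\}}$ is $\mathcal F_t$-measurable. The Markov property at each fixed $t$ and Fubini's theorem give
$$\widetilde{\mathsf E}\Bigl[H\int_{S_j}^\infty u_{q_n}(X_t)\,dA^{q_n}_t\Bigr]=\widetilde{\mathsf E}\Bigl[H\int_{S_j}^\infty\exp\Bigl(-\int_t^\infty dA^{q_n}_s\Bigr)dA^{q_n}_t\Bigr].$$
The two corresponding integrals over $[0,S_j]$ lie in $[0,j/n]$. Hence
$$\bigl|\widetilde{\mathsf E}[H(F_n-R^{q_n})]\bigr|\le j\|H\|_\infty/n ,$$
and so $\widetilde{\mathsf E}[HF_n]\to\widetilde{\mathsf E}[H1_\Lambda]$. Such $H$ are dense in $L^2(\mathcal G)$, and $(F_n)$ is bounded there. Thus $F_n\to1_\Lambda$ weakly in $L^2(\mathcal G)$.

*Step 4: averaging.* Fix $n_0$. The map $f\mapsto A^f_\infty$ is linear. So by Mazur's lemma there are finite convex combinations $f^{(i)}$ of $\{f_n:n\ge n_0\}$ with $A_\infty^{f^{(i)}}\to1_\Lambda$ in $L^2$. By (4), $g(f^{(i)})\to p$ and $I(f^{(i)})\to p$.

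For large $i$, the function $f^{(i)}/g(f^{(i)})$ has $g$-integral one and is at most $2/(n_0p)$. Its energy tends to $1/p$. Since $n_0$ is arbitrary, the infimum defining $\mathcal C(K)$ is at most $1/p$ for every $\varepsilon$. Hence $\mathcal C(K)\ge p$. ∎

*Proof of Theorem 1.* By (M), $A_t<\infty$ for $t<\zeta$ under $\widetilde{\mathsf P}$ as well. In (a)–(c) we combine Lemma 4 with Proposition 5.

(a) Use the process $(t,X_t)$ killed at time $T$. Its kernel is $K^T$. The measure $g$ is $\sigma$-finite because $g\{t\le n,V\le n\}\le n^2$.

(b) Use $X$ killed at an independent exponential time of rate $\lambda$. Its kernel is $K_\lambda$, and $g\{V\le n\}\le n/\lambda$. The last assertion follows because $1-\mathsf EZ_t$ is nonnegative and nondecreasing.

(c) Use $X$ itself. It remains to show that $g$ is $\sigma$-finite when $A_\infty<\infty$ a.s. Let $u(x)=\widetilde{\mathsf E}_xe^{-A_\infty}$. By the Markov property, $u(X_t)>0$ a.s. on $\{t<\zeta\}$ for each $t$, so $g\{u=0\}=0$. By (5), $g(u)\le1$. Hence $g$ is $\sigma$-finite.

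(d) If $0\le f\le\varepsilon$ and $g(f)=1$, then $f'=f/g'(f)$ satisfies $f'\le c\varepsilon$ and $I'(f')\le c^4I(f)$. This gives one bound, and the other is symmetric. ∎

## 4. Proof of Theorem 2

Let $X$ be the strong Markov process with drift $\mu+b\sigma$, volatility $\sigma$ and jump kernel $\widetilde N$. For $t<\zeta$,
$$Z_t=\mathcal E\Bigl(\int b(Y)dW\Bigr)_t\ \exp\Bigl(\int_0^t(N-\widetilde N)(Y_u,J)\,du\Bigr)\prod_{u\le t,\ \Delta Y_u\ne0}\varphi(Y_{u-},Y_u).$$
The first factor changes the drift of each diffusion piece to $\mu+b\sigma$ [MU, Lemma 6.3]. The second changes the no-jump weight $e^{-\int N}$ to $e^{-\int\widetilde N}$. The third changes the jump kernel to $\widetilde N$. Summing over the number of jumps proves (M).

If $f\ge0$ is locally $m$-integrable, then $\int_0^tf(X_u)du<\infty$ for $t<\zeta$, and likewise for $Y$. This follows from the occupation times formula on each diffusion piece. It applies to $f=1$ and $f=V$.

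The jump rate is locally bounded and the diffusion is regular. Hence $X$ a.s. leaves each compact subinterval before $\zeta$. Also, from any point it reaches any other point without jumping, with positive probability.

Write $c=c_r$ and $\tau=\zeta\wedge\inf\{t:X_t\le c\}$. Let $T_z$ be the hitting time of $z$, and let $\Lambda_r=\{X_t\to r\text{ as }t\uparrow\zeta\}$. Since $\widetilde N$ is inward, $X$ cannot jump upward across a level $z>c$.

*Step 1: exit from $(c,z)$.* Fix $z\in(c,r)$, a constant $\gamma\ge0$ and a locally $m$-integrable $f\ge0$. The kernel $k$ is bounded for arguments in $[c,z]$, and $m$ is finite and atomless there. So the Neumann series of the Volterra equation
$$\psi(x)=f(x)+\gamma k(c,x)+\int_c^xk(y,x)\psi(y)\,m(dy)$$
converges to an $m$-integrable solution on $(c,z)$. For $x\le z$ put
$$u(x)=\gamma\,(s(x)-s(c))^++\int_c^z(s(x)-s(y))^+\psi(y)\,m(dy).$$

On $(c,z)$, the diffusion part of the generator sends $u$ to $\psi$ a.e. The jump part sends $u$ to $-\gamma k(c,x)-\int_c^xk(y,x)\psi(y)m(dy)$. So the generator sends $u$ to $f$. Substituting the Neumann series and comparing with (1) gives
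$$u(x)=\gamma\,w_x(c)+\int_c^xw_x(y)f(y)\,m(dy),\qquad c<x\le z.$$

The function $u$ is bounded, vanishes below $c$, and has an absolutely continuous derivative on $[c,z]$. The Itô–Tanaka formula and localization give
$$u(z)\,\widetilde{\mathsf P}_x(T_z<\tau)-u(x)=\widetilde{\mathsf E}_x\int_0^{\tau\wedge T_z}f(X_t)\,dt,\qquad c<x<z .$$
Taking $(\gamma,f)=(1,0)$, and then $\gamma=0$, yields
$$\widetilde{\mathsf P}_x(T_z<\tau)=\frac{w_x(c)}{w_z(c)},\tag{6}$$
$$\widetilde{\mathsf E}_x\int_0^{\tau\wedge T_z}f(X_t)\,dt=\int_c^z\Bigl[\frac{w_x(c)}{w_z(c)}\,w_z(y)-w_x(y)1_{\{y<x\}}\Bigr]f(y)\,m(dy).\tag{7}$$

*Step 2: $\Lambda_r$ has positive probability if and only if $r$ is attracting.* By (6), the probability of reaching every level in $(x,r)$ before $\tau$ is
$$p(x)=w_x(c)/w(c).$$
Suppose $w(c)=\infty$. Then $p=0$, and the Markov property at rational times shows that $\Lambda_r$ is null.

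Suppose $w(c)<\infty$. Then $p(x)\to1$ as $x\uparrow r$. By (1), $w$ is nonincreasing, so the same holds with any $c'\in(c,r)$ in place of $c$. Apply the strong Markov property at $T_z$ and let $z\uparrow r$. This shows that, a.s. on $\{\sup_{t<\zeta}X_t=r\}$, the process eventually stays above each $c'$. So this event equals $\Lambda_r$ a.s. It has positive probability from every starting point.

*Step 3: integrals on $\Lambda_r$.* Let $r$ be attracting, and let $f\ge0$ be finite and locally $m$-integrable. We claim that a.s. on $\Lambda_r$,
$$\int_0^\zeta f(X_t)\,dt<\infty\iff\int_c^rwf\,dm<\infty.\tag{8}$$

Let $z\uparrow r$ in (7). The process killed at $\tau$ then has Green density
$$G(x,y)=p(x)w(y)-w_x(y)1_{\{y<x\}}\le w(y)$$
with respect to $m$. If $\int_c^rwf\,dm<\infty$, then $\int_0^\tau f(X_t)dt$ has finite mean from every $x>c$. The Markov property at rational times gives finiteness on $\Lambda_r$.

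Now suppose $\int_c^rwf\,dm=\infty$. Apply Proposition 5 to the killed process started at $x$, with $f$ in place of $V$. On $(x,r)$ we have $g=p(x)\,wf\,m$, and $K(x',\cdot)\le g/p(x)$ for every $x'$. So the test functions $1_{(x,z)}/g((x,z))$ have energy at most $2/p(x)$, and they tend to zero uniformly as $z\uparrow r$. Hence
$$\widetilde{\mathsf P}_x\Bigl(\int_0^\tau f(X_t)\,dt=\infty\Bigr)\ge p(x)/2 .$$
By (7) and Step 2, this event is a.s. contained in $\Lambda_r$.

Let $\Lambda'=\Lambda_r\cap\{\int_0^\zeta f(X_t)dt=\infty\}$. Up to a null set, $\Lambda'$ is the event that $T_z<\zeta$ for all $z$ near $r$ and $\int_0^{T_z}f(X_t)dt\to\infty$. So it belongs to $\bigvee_z\mathcal F_{T_z}$. On $\Lambda_r$,
$$\widetilde{\mathsf P}(\Lambda'\mid\mathcal F_{T_z})\ge p(z)/2\to1/2 .$$
By Lévy's zero–one law, $\Lambda'=\Lambda_r$ a.s. This proves (8). Steps 1–3 hold at $l$ by reflection.

*Step 4: recurrence or convergence.* Choose a compact interval $I_1\subset J$ containing $[c_l,c_r]$ and $x_0$. Choose a compact interval $I_2\subset J$ with $I_1$ in its interior. A *cycle* starts at $x_0$, leaves $I_2$, and returns to $x_0$. Let $\pi$ be the probability that a cycle is completed.

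Suppose $\pi=1$. The cycles are i.i.d., so $\zeta=\infty$. By Step 2, no endpoint is attracting. If $V=0$ a.e., then $A\equiv0$. Otherwise $A_\infty>0$ with positive probability, because the diffusion has a positive Green function on every compact interval around $x_0$. Then $A_\infty$ is a sum of i.i.d. nonnegative variables that are not a.s. zero, so $A_\infty=\infty$ a.s. Lemma 4 gives (a) and (b) in this case.

Suppose $\pi<1$. Then there are a.s. finitely many cycles. From any point of $I_1$, the probability of hitting $x_0$ before jumping or leaving $I_2$ is bounded below. By the conditional Borel–Cantelli lemma, $X$ makes finitely many trips from $I_1$ to the complement of $I_2$.

The process cannot jump across $I_1$, so it eventually stays on one side of $I_1$. It also leaves every compact interval. By Step 2, it therefore converges a.s. to an attracting endpoint, and each attracting endpoint has positive probability. Apply (8) with $f=1$ and $f=V$. Almost surely, $\zeta<\infty$ exactly when the limit is accessible, and $A_\zeta<\infty$ exactly when the limit is good. Since
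$$\bigcup_{T<\infty}\{A_T=\infty\}=\{\zeta<\infty,\ A_\zeta=\infty\},\tag{9}$$
Lemma 4 gives (a) and (b).

*Step 5: extra jumps at a bounded rate.* For the inward part alone, Steps 1–4 decide whether the event (9) has positive probability. The answer does not depend on the starting point. Construct the extra jumps by thinning an independent Poisson process. Only finitely many Poisson points occur in bounded time, so they cannot make (9) possible. With positive probability none occurs in a given bounded interval, so they cannot make it impossible. ∎

## 5. Proof of Theorem 3

We write $\asymp$ for comparability up to constants, which may depend on $D,L,x_0,\xi$ and $\eta$. We use two classical facts.

**Green function.** The Green function of $L$ in $D$ satisfies
$$G(x,y)\asymp\begin{cases}|x-y|^{2-d}\min\bigl\{1,\ \delta(x)\delta(y)|x-y|^{-2}\bigr\},&d\ge3,\\[2pt]\log\bigl(1+\delta(x)\delta(y)|x-y|^{-2}\bigr),&d=2.\end{cases}\tag{10}$$
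For the half-space this follows from the reflection formula. For bounded domains, see [Z, CZ] for $\Delta$ and [HS, A1] for the comparison of $L$ with $\Delta$.

**Martin boundary** [P, Chapters 7–8]. The Martin boundary is the Euclidean boundary, together with $\infty$ for the half-space, and each $P_\xi$ is minimal. Let $\mathsf P^\xi$ be the law of the $P_\xi$-transform $B$ of the $L$-diffusion, started at $x_0$, and let $\tau$ be its lifetime. Under $\mathsf P^\xi$, the path converges to $\xi$ as $t\uparrow\tau$, and shift-invariant events are trivial. The $h$-transform has law $\int\mathsf P^\xi\,\omega(d\xi)$.

By (10), $P_\xi\asymp\delta\varrho^{-d}$ for finite $\xi$, and $P_\infty\asymp\delta$. The Green function of the $P_\xi$-transform is $G^\xi(x,y)=G(x,y)P_\xi(y)/P_\xi(x)$.

We also need the bound
$$G(\delta^{-3/2})\le C\delta^{1/2}.\tag{11}$$
By (10), it suffices to prove this for $\Delta$. In the half-space let $\phi=\delta$. In a bounded domain let $-\Delta\phi=1$ with zero boundary values. In both cases $\phi\asymp\delta$, and $|\nabla\phi|$ is bounded below near the boundary by Hopf's lemma. So $-\Delta\phi^{1/2}\ge c\,\delta^{-3/2}$, which gives (11).

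**Lemma 6.** *Let $v\ge0$ be Borel and locally bounded on $D$. Then $\int_0^\tau v(B_t)\,dt$ is $\mathsf P^\xi$-a.s. finite if $\mathcal S_\xi(v)<\infty$, and $\mathsf P^\xi$-a.s. infinite otherwise.*

*Proof.* Take $\eta$ so small that $x_0\notin\overline U$. On $U$ we have $G(x_0,\cdot)\asymp\delta$ for finite $\xi$, and $G(x_0,\cdot)\asymp\delta\varrho^{-d}$ for $\xi=\infty$. In both cases,
$$G^\xi(x_0,y)\asymp\delta(y)^2\varrho(y)^{-d},\qquad y\in U.\tag{12}$$
On a Whitney cube, $\delta\asymp\ell_Q$ and $\varrho\asymp\varrho_Q$. On $Q\times Q$, $G^\xi\asymp\Gamma_Q$. These estimates are uniform in $Q$.

*Convergence.* Suppose $\mathcal S_\xi(v)<\infty$. For $Q\subset U$ let $a_Q=\int_0^\tau(v1_Q)(B_t)\,dt$, which has finite mean from every starting point. Put $\psi(y)=v(y)1_Q(y)\,\mathsf E^\xi_ye^{-a_Q}$. By (5),
$$G^\xi\psi(x)=\mathsf E_x^\xi[1-e^{-a_Q}]\le1.$$
So $\psi/C$ is admissible in the definition of $\operatorname{cap}_v(Q)$. By (12),
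$$\mathsf E^\xi[1-e^{-a_Q}]=G^\xi\psi(x_0)\le C\ell_Q^2\varrho_Q^{-d}\operatorname{cap}_v(Q).$$
Hence $\sum_{Q\subset U}(1-e^{-a_Q})<\infty$ a.s., and therefore $\sum_{Q\subset U}a_Q<\infty$ a.s. The path eventually stays in the union of these cubes, and $v$ is locally bounded. So the whole integral is finite.

*Divergence.* Suppose $\mathcal S_\xi(v)=\infty$. For each $Q\subset U$, choose an admissible $\psi_Q$ that vanishes outside the interior of $Q$ and has $\int\psi_Q\ge\frac12\operatorname{cap}_v(Q)$. Put $v_1=\sum_Q\psi_Q\le v$. We first show that
$$G\psi_Q\le C\,G(\delta^{-2}1_Q)\quad\text{on }D.\tag{13}$$

- If $\operatorname{dist}(x,Q)\ge\ell_Q/2$, then $G(x,\cdot)$ varies by a bounded factor on $Q$, by (10). Since $\int\psi_Q\le C\ell_Q^{d-2}$, (13) holds at $x$.
- Otherwise let $x'$ be the point of $Q$ nearest to $x$. For $y\in Q$ we have $|x'-y|\le|x-y|$, so $G(x,y)\le C\Gamma_Q(x',y)$. Thus $G\psi_Q(x)\le C$, while $G(\delta^{-2}1_Q)(x)\ge c$.

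Multiply (13) by $\ell_Q^{1/2}$, sum over $Q$ and use (11). This gives $G(v_1\delta^{1/2})\le C\delta^{1/2}$. For any $F\ge0$,
$$2F(x)F(y)\le F(x)^2\sqrt{\delta(y)/\delta(x)}+F(y)^2\sqrt{\delta(x)/\delta(y)}.$$
Since $G(x,y)\asymp G(y,x)$, it follows that
$$\iint F(x)F(y)G(x,y)v_1(x)v_1(y)\,dx\,dy\le C\int F^2v_1\,dy.\tag{14}$$

Now apply Proposition 5 to $\mathsf P^\xi$ and $v_1$. By (12), $g(dy)\asymp\delta^2\varrho^{-d}v_1\,dy$. This measure is $\sigma$-finite and has infinite mass. So for each $\varepsilon$ there is an $f$ with $0\le f\le\varepsilon$ and $g(f)=1$. Its energy is
$$I(f)=2\iint f(x)f(y)\,G(x_0,x)\,G(x,y)\,P_\xi(y)\,v_1(x)v_1(y)\,dx\,dy .$$
For $x,y\in U$ we have
$$G(x_0,x)P_\xi(y)\le C\delta(x)\delta(y)\min\{\varrho(x),\varrho(y)\}^{-d}.$$
Split the integral into two parts.

- Where $\varrho(x)/\varrho(y)\notin[\frac12,2]$, we have $|x-y|\ge\frac12\max\{\varrho(x),\varrho(y)\}$. By (10), $G(x,y)\le C\delta(x)\delta(y)\max\{\varrho(x),\varrho(y)\}^{-d}$. This part is at most $Cg(f)^2=C$.
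- Where $\varrho(x)/\varrho(y)\in[\frac12,2]$, use (14) with $F=f\delta\varrho^{-d/2}$. This part is at most $Cg(f^2)\le C\varepsilon$.

The energies stay bounded as $\varepsilon\downarrow0$. By Proposition 5, $\int_0^\tau v(B_t)dt=\infty$ with positive probability. This event is shift-invariant because $v$ is locally bounded, so it has probability one. ∎

*Proof of Theorem 3.* By (2), the auxiliary generator is $u\mapsto\alpha h^{-1}L(hu)$. Its diffusion matrix is continuous and nondegenerate, and its drift is locally bounded. So its martingale problem is well posed up to exit [P, Theorem 1.13.1], and (M) holds by Girsanov's theorem.

The process $X$ is a time change of the $h$-transform $B$, and
$$\zeta=\int_0^\tau\frac{dt}{\alpha(B_t)},\qquad A_\zeta=\int_0^\tau\frac{|b|^2}{\alpha}(B_t)\,dt .$$
Apply Lemma 6 to both integrals under each $\mathsf P^\xi$, and integrate with respect to $\omega$. Lemma 4 and (9) then give the two formulas.

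For the last assertion, note that $\int_Q\Gamma_Q(x,y)\,dy\le C\ell_Q^2$ for $x\in Q$, and $\Gamma_Q\ge c\,\ell_Q^{2-d}$ on $Q\times Q$. Hence
$$c\int_Q\min\{v,\delta^{-2}\}\,dy\le\operatorname{cap}_v(Q)\le C\min\Bigl\{\int_Qv\,dy,\ \ell_Q^{d-2}\Bigr\}.$$
If $\inf_Qv\ge\ell_Q^{-2}$, both bounds are comparable to $\ell_Q^{d-2}$. Otherwise the hypothesis gives $v\le C\ell_Q^{-2}$ on $Q$, and both bounds are comparable to $\int_Qv\,dy$. Summing over $Q$ gives the equivalence with (3). ∎
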